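# A short proof of scattering near the quartic KdV soliton in the critical space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Marzuola proved that the soliton of the quartic KdV equation is stable under small perturbations in the critical space $\dot B^{-1/6}_{2,\infty}$, and that the radiation scatters. We give a short proof of this theorem, with the same norms and modulation equations. The quartic term is controlled by one interaction identity and Hölder's inequality. The linearized flow is needed at only one level of regularity, where it is handled by integration by parts.

## 1. Introduction

We study real solutions of

$$\psi_t+(\psi_{xx}+\psi^4)_x=0,\qquad t\ge 0,\ x\in\mathbb R. \tag{1.1}$$

The function $Q=(5/2)^{1/3}\operatorname{sech}^{2/3}(3x/2)$ solves $Q''=Q-Q^4$. Put

$$Q_{c,y}(x)=c^{2/3}Q(c(x-y)),\qquad \tilde Q_{c,y}=c\,\partial_cQ_{c,y},\qquad Q_c=Q_{c,0},\qquad \tilde Q=\tilde Q_{1,0}.$$

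The solitons are $Q_{c,\,y+c^2t}$. With $\mathcal L=-\partial_x^2+1-4Q^3$ we have

$$\mathcal LQ'=0,\qquad \mathcal L\tilde Q=-2Q,\qquad \langle Q,\tilde Q\rangle=\tfrac16\|Q\|_2^2 .$$

### Known results

Equation (1.1) is locally well posed in $H^s$ for $s\ge 1/12$ (Kenig–Ponce–Vega [KPV2]), for $s>-1/6$ (Grünrock [G]), and in the critical space $\dot H^{-1/6}$ (Tao [T]). The soliton is orbitally stable in $H^1$ (Weinstein [W2]). Asymptotic stability was first studied in weighted spaces by Pego and Weinstein [PW], and was proved in the energy space by Martel and Merle [MM]. Tao [T] proved scattering for perturbations that are small in $H^1\cap\dot H^{-1/6}$.

Koch and Marzuola [KM, Theorem 2 in the arXiv version] require smallness only in $\dot B^{-1/6}_{2,\infty}$. To my knowledge theirs is the best result of this kind, and no other proof of it has appeared. The later approaches of Mizumachi–Tzvetkov [MT] (quadratic and cubic equations) and Cuccagna–Maeda [CM] (local decay for $H^1$ data) do not give critical scattering.

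### Statement

We write $\|\cdot\|_p$ for norms in $x$, $\|\cdot\|_{L^p_t}$ for norms in $t$, and $\|\cdot\|_{L^p}$ for space-time norms. Also $L^pL^q=L^p_tL^q_x$. Let

$$A=\partial_t+\partial_x^3,\qquad S(t)=e^{-t\partial_x^3}.$$

Let $u_\lambda=P_\lambda u$ be a smooth homogeneous Littlewood–Paley decomposition, specified in §2. The space $B=\dot B^{-1/6}_{2,\infty}\subset H^{-1/4}$ has the norm $\|f\|_B=\sup_\lambda|\lambda|^{-1/6}\|f_\lambda\|_2$.

For a time interval $I$ and $U(t)=S(-t)u(t)$, put

$$\|u\|_{V^2(I)}=\sup_{t\in I}\|u(t)\|_2+\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_k\|U(t_k)-U(t_{k-1})\|_2^2\Big)^{1/2}.$$

Fix a positive integrable weight $\Gamma$. Given a path $y(t)$, put

$$\|u\|_{\mathcal X(I)}=\sup_\lambda|\lambda|^{-1/6}\Big(\|u_\lambda\|_{V^2(I)}+\big\|\Gamma(x-y(t))^{1/2}\langle D\rangle u_\lambda\big\|_{L^2(I\times\mathbb R)}\Big).$$

For $\Gamma=\langle x\rangle^{-1-\varepsilon}$ this is the norm $\dot X^{-1/6}_\infty$ of [KM]. We write $\mathcal X=\mathcal X([0,\infty))$.

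Fix $\kappa_1,\kappa_2>0$. A *decomposed solution* with datum $\psi_0$ is a triple

$$c,y\in C^1([0,\infty)),\quad c>0,\qquad w\in C([0,\infty);H^{-1})\cap L^4_{\rm loc}([0,\infty);L^8)$$

with the following properties, where $R=Q_{c(t),y(t)}$ and $\tilde R=\tilde Q_{c(t),y(t)}$.

- The function $\psi=R+w$ solves (1.1) in distributions, and $\psi(0)=\psi_0$.
- The initial value $w_0=w(0)$ is orthogonal to $R(0)$ and $R_x(0)$.
- The modulation equations hold:

$$\frac{\dot c}{c}\langle R,\tilde R\rangle=\kappa_1\langle w,R\rangle,\qquad (\dot y-c^2)\|R_x\|_2^2=-\kappa_2\langle w,R_x\rangle. \tag{1.2}$$

**Theorem.** *There are $\epsilon,\epsilon_1,C>0$, with $C^2\epsilon\le\epsilon_1$, such that the following holds for every real $\psi_0$ with $\|\psi_0-Q\|_B\le\epsilon$.*

*(a) There is a decomposed solution with $\|w_0\|_B\le C\|\psi_0-Q\|_B$ and*

$$\|\dot c\|_{L^1_t\cap L^\infty_t}+\|\dot y-c^2\|_{L^2_t\cap L^\infty_t}+\|w\|_{\mathcal X}\le C\|w_0\|_B. \tag{1.3}$$

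*(b) It is the only decomposed solution with $\|w\|_{\mathcal X}\le\epsilon_1$.*

*(c) There is $w_+\in B$ such that $S(-t)w_\lambda(t)\to P_\lambda w_+$ in $L^2$ for every $\lambda$. If $w_0$ lies in the closure of $C_0^\infty$ in $B$, then, as $T\to\infty$,*

$$\|w(T)-S(T)w_+\|_B\to0,\qquad \|w-S(\cdot)w_+\|_{\mathcal X([T,\infty))}\to0 .$$

*If $w_0\in\dot H^{-1/6}$, the first convergence also holds in $\dot H^{-1/6}$.*

The main theorem of [KM] is the case $\kappa_1=1$, $\kappa_2\gg1$. As in [KM], we have normalized the initial soliton to be $Q$. The statement near $Q_{c_0,y_0}$ follows from the symmetry $\psi\mapsto c_0^{2/3}\psi(c_0^3t,c_0(x-y_0))$, which changes the $B$ norm by a bounded factor and multiplies $\kappa_1,\kappa_2$ by $c_0^3$. We do not treat the other results of [KM], such as solutions with prescribed asymptotics.

### What is new

The contribution is the proof. It makes three simplifications.

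1. **The quartic estimate.** We measure a source $f$ by testing $|f|$ against functions $\varphi$ for which $\|\varphi(0)\|_2^2+2\|\varphi A\varphi\|_{L^1}\le1$. Solutions and test functions then satisfy the same endpoint bilinear estimate, and one Hölder inequality covers all frequency interactions. No Bourgain spaces, $U^2$–$V^2$ duality or modulation cutoffs are needed.

2. **The linearized flow.** The terms of the equation that are linear in $w$ and involve the soliton form the derivative of a localized function. We estimate the antiderivative of the wave they generate, in $H^1$ only. This replaces the scale of linear estimates in [KM, §§3–6], with its commutator bounds, weighted resolvent bounds and time-dependent projections.

3. **The mixed terms.** Products of the soliton with powers of $w$ are handled by a single weighted $L^q$ bound.

Several ideas come from earlier work.

- Bilinear estimates from interaction identities appear in Planchon–Vega [PV], Ifrim–Tataru [IT] and Tu–Zhou [TZ].
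- The combination of a bilinear estimate with three Strichartz estimates appears in [G, T, KM].
- The stopping time argument in Lemma 2 is from [KT, HHK], and frequency envelopes are due to Tao.
- The virial identity in §4 is Martel's [M]. The idea of combining it with Kato's identity [K] and the form $\langle\mathcal L^{-1}z,z\rangle$ is from [KM].
- The splitting of $w$ in §5 is in the spirit of [MT].

Apart from textbook analysis, we quote only the following three classical facts.

**(F1)** [KPV1] If $2/p+1/q=1/2$ and $4\le p\le\infty$, then $\||D|^{1/p}S(t)f\|_{L^pL^q}\lesssim\|f\|_2$.

**(F2)** [K, KPV2] For real data in $H^\infty$, equation (1.1) has a solution in $C^1([0,\infty);H^\infty)$.

**(F3)** [W1, W2] If $p\in H^1$ is real and orthogonal to $Q$ and $Q'$, then $\langle\mathcal Lp,p\rangle\gtrsim\|p\|_{H^1}^2$.

## 2. The Airy equation

In §§2–4 time ranges over $I=[0,T]$, and constants do not depend on $T$.

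We use narrow, signed frequency bands. Let $\lambda,\mu$ range over $\{\pm(1+\delta)^k:k\in\mathbb Z\}$. Let $P_\lambda=\chi(D/\lambda)$, where $\chi\ge0$ is smooth and supported in $[1-\delta,1+\delta]$, and $\sum_\lambda\chi(\xi/\lambda)=1$ for $\xi\ne0$.

Say that $u$ *has frequency* $\lambda$ if its spatial Fourier transform is supported in $|\xi-\lambda|\le\delta|\lambda|$. For such $u$, cutting off the symbol $i(\xi-\lambda)$ smoothly at scale $\delta|\lambda|$ gives $u_x-i\lambda u=k*u$ with $\|k\|_1\le C\delta|\lambda|$. Here $C$ is absolute, so we can fix $\delta\le1/100$ such that

$$u_x=i\lambda u+k*u,\qquad \|k\|_1\le|\lambda|/100. \tag{2.1}$$

Let $\mathcal D_\lambda$ be the space of complex functions $u\in C(I;L^2)$ of frequency $\lambda$ with $Au\in L^1L^2$. They are absolutely continuous in time with values in every $H^k$, which justifies the calculations below. Define

$$E(u)^2=\|u(0)\|_2^2+2\|u\,Au\|_{L^1},\qquad \|u\|_{\rm ls}=\sup_{h\in\mathbb R}\|u(t,y(t)+h)\|_{L^2_t}.$$

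Both quantities are invariant under translation in $x$.

**Lemma 1.** *Let $u\in\mathcal D_\lambda$ and $v\in\mathcal D_\mu$.*

*(a) $\|u\|_{L^\infty L^2}\le E(u)$.*

*(b) If $y\in C^1$ and $\dot y\ge1/2$, then $\langle\lambda\rangle\|u\|_{\rm ls}\lesssim E(u)$.*

*(c) If $|\lambda|\ge1.1|\mu|$, then $|\lambda|\,\|uv\|_{L^2}\lesssim E(u)E(v)$.*

*Proof.* We use the identity

$$\partial_t|u|^2+\partial_xj_u=2\operatorname{Re}(\bar uAu),\qquad j_u=2\operatorname{Re}(\bar uu_{xx})-|u_x|^2=\partial_x^2|u|^2-3|u_x|^2 .$$

Integrating over $[0,t]\times\mathbb R$ gives (a). Integrating over the region $x>y(t)+h$ gives

$$\int_I(\dot y|u|^2-j_u)(t,y(t)+h)\,dt\le E(u)^2 .$$

Now $-j_u\ge2\lambda^2|u|^2-2|u|\,|u_{xx}+\lambda^2u|$, and (2.1) gives $\|u_{xx}+\lambda^2u\|_{\rm ls}\le\frac{\lambda^2}{40}\|u\|_{\rm ls}$. The norm $\|u\|_{\rm ls}$ is finite because $u$ is bounded. Taking the supremum over $h$ proves (b).

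For (c), let

$$\mathcal I(t)=\iint_{x>x'}|u(t,x)|^2|v(t,x')|^2\,dx\,dx' .$$

Then $0\le\mathcal I\le E(u)^2E(v)^2$, and

$$\dot{\mathcal I}=\int(j_u|v|^2-|u|^2j_v)\,dx+r=-3\int(|u_xv|^2-|uv_x|^2)\,dx+r .$$

The term $r$ comes from the sources, and $\|r\|_{L^1_t}\le2E(u)^2E(v)^2$ by (a). Hence

$$\|u_xv\|_{L^2}^2\le\|uv_x\|_{L^2}^2+E(u)^2E(v)^2 .$$

Apply this to all spatial translates of $v$, and put $M=\sup_h\|u\,v(\cdot,\cdot+h)\|_{L^2}<\infty$. By (2.1),

$$(0.99\,\lambda M)^2\le(1.01\,\mu M)^2+E(u)^2E(v)^2 .$$

Since $0.99^2-(1.01/1.1)^2>1/10$, this proves (c). ∎

We now use $E$ to define a norm. Put

$$\|f\|_{N_\lambda}=\sup\{\|f\varphi\|_{L^1}:\varphi\in\mathcal D_\lambda,\ E(\varphi)\le1\},\qquad \|u\|_{X_\lambda}=\|u(0)\|_2+\|Au\|_{N_\lambda}.$$

Lemma 1(a), translation invariance and Minkowski's inequality give

$$\|f\|_{N_\lambda}\le\|f\|_{L^1L^2},\qquad \|P_\lambda\partial_xf\|_{N_\lambda}\lesssim|\lambda|\,\|f\|_{N_\lambda}. \tag{2.2}$$

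**Lemma 2.** *(a) If $u\in\mathcal D_\lambda$, then $E(u)+\|u\|_{V^2}\lesssim\|u\|_{X_\lambda}$.*

*(b) If $u\in C(I;L^2)$ has frequency $\lambda$, then $\|u\|_{L^pL^q}\lesssim|\lambda|^{-1/p}\|u\|_{V^2}$ for $(p,q)=(6,6)$ and $(16/3,8)$.*

*Proof.* (a) Testing $Au$ against $u$ gives $E(u)^2\le(\|u(0)\|_2+2\|Au\|_{N_\lambda})E(u)$. This bounds $E(u)$, and hence $\|u\|_{L^\infty L^2}$.

Given $t_0<\dots<t_n$, put

$$d_k=U(t_k)-U(t_{k-1})=\int_{t_{k-1}}^{t_k}S(-t)Au\,dt,\qquad \varphi=\sum_k\vartheta_k(t)S(t)d_k .$$

Here $\vartheta_k\in C_0^\infty(t_{k-1},t_k)$ increases to $1$ and then decreases to $0$. Since $\int|\vartheta_k\vartheta_k'|=1$, we have $E(\varphi)^2=2\sum\|d_k\|_2^2$. Letting $\vartheta_k\to1$ on $(t_{k-1},t_k)$ gives

$$\sum_k\|d_k\|_2^2=\lim\iint Au\,\bar\varphi\le\sqrt2\,\|Au\|_{N_\lambda}\Big(\sum_k\|d_k\|_2^2\Big)^{1/2}.$$

(b) Let $\|u\|_{V^2}=1$. For $n\ge0$, start at $t_0=0$ and let $t_{k+1}$ be the first time after $t_k$ at which $\|U(t)-U(t_k)\|_2=2^{-n}$. This happens at most $4^n$ times. Freezing $U$ at these times gives a step function $U_n$ within $2^{-n}$ of $U$.

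Put $U_{-1}=0$. Then $U_n-U_{n-1}$ has $O(4^n)$ steps, each of size $O(2^{-n})$. Applying (F1) on each step,

$$\|S(t)(U_n-U_{n-1})\|_{L^pL^q}\lesssim|\lambda|^{-1/p}\,2^{-n}4^{n/p}.$$

This is summable in $n$ because $p>2$. ∎

## 3. The nonlinear terms

Call $u\in L^4L^8$ *admissible* if $u_\lambda\in\mathcal D_\lambda$ for all $\lambda$. For such $u$, put

$$e_\lambda(u)=|\lambda|^{-1/6}E(u_\lambda),\qquad n_\lambda(u)=|\lambda|^{-1/6}\|u_\lambda\|_{X_\lambda},$$

$$\|u\|_X=\sup_\lambda n_\lambda(u),\qquad \|u\|_Z=\sup_\lambda\|u_\lambda\|_{L^6}.$$

By Lemma 2, $e_\lambda(u)\lesssim n_\lambda(u)$ and $\|u\|_{L^\infty_tB}+\|u\|_Z\lesssim\|u\|_X$. For a nonnegative sequence $a$, define

$$(Ka)_\lambda=\sum_\mu\min\big(|\mu/\lambda|^{1/8},|\mu/\lambda|^{-3/4}\big)\,a_\mu .$$

**Lemma 3.** *For admissible $u^1,\dots,u^4$,*

$$|\lambda|^{-1/6}\|P_\lambda\partial_x(u^1u^2u^3u^4)\|_{N_\lambda}\lesssim\sum_{j=1}^4\big(Ke(u^j)\big)_\lambda\prod_{i\ne j}\|u^i\|_Z .$$

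*Proof.* The sums $\sum_{1/n\le|\mu|\le n}u^i_\mu$ converge to $u^i$ in $L^4L^8$, so their products converge in $L^1L^2$. By (2.2) it suffices to sum the contributions of the terms $f=u^1_{\mu_1}\cdots u^4_{\mu_4}$ with $P_\lambda f\ne0$.

For each such term, choose $j$ maximizing $\big|\log|\mu_j/\lambda|\big|$, and write $\mu=\mu_j$. Then $|\mu|$ and $|\lambda|$ differ by a factor of at least $1.1$. Otherwise there would be five real numbers with sum zero, each within $0.12|\lambda|$ of $\pm\lambda$. That is impossible because five is odd.

For a test function with $E(\varphi)\le1$, Hölder's inequality and Lemma 1(c) give

$$\|\varphi f\|_{L^1}\le\|\varphi\,u^j_\mu\|_{L^2}\prod_{i\ne j}\|u^i_{\mu_i}\|_{L^6}\lesssim\frac{|\mu|^{1/6}e_\mu(u^j)}{\max(|\lambda|,|\mu|)}\prod_{i\ne j}\|u^i\|_Z .$$

By (2.2), the contribution of $f$ is therefore at most a constant times

$$\min\big(|\mu/\lambda|^{1/6},|\mu/\lambda|^{-5/6}\big)\,e_\mu(u^j)\prod_{i\ne j}\|u^i\|_Z .$$

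Given $j$ and $\mu$, there are $O(\langle\log|\mu/\lambda|\rangle^3)$ choices of the other three frequencies. The smaller exponents in $K$ absorb this factor. ∎

Let $m(s)=\min(|s|,|s|^{-1})^{1/15}$. Call a nonnegative sequence $\omega$ *slowly varying* if $m(\mu/\lambda)\,\omega_\mu\le\omega_\lambda$ for all $\lambda,\mu$. Constant sequences are examples.

**Lemma 4.** *There is $\tau>0$ with the following property. If $\omega$ is slowly varying, $0\le a\le\omega+\tau Ka$, and $a_\lambda=O(\langle\lambda\rangle^{1/2})$, then $a\le2\omega$.*

*Proof.* Summing geometric series gives $K\omega\le C_K\omega$ for every slowly varying $\omega$. The same inequality holds for the sequence $\langle\lambda\rangle^{1/2}$. Take $\tau=1/(2C_K)$. Iterating the hypothesis $n$ times gives $a_\lambda\le2\omega_\lambda+O(2^{-n}\langle\lambda\rangle^{1/2})$. ∎

For the terms containing the soliton, put $\rho(x)=\operatorname{sech}(x/4)$ and $\rho_y(t,x)=\rho(x-y(t))$.

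**Lemma 5.** *Let $y\in C^1$ with $\dot y\ge1/2$.*

*(a) If $w$ is admissible, $k,p\ge1$ and $2\le kp<6$, then $\|\rho_y|w|^k\|_{L^p}\lesssim\|w\|_X^k$.*

*(b) If $15/8\le p\le2$, then $|\lambda|^{-1/6}\|P_\lambda\partial_xg\|_{N_\lambda}\lesssim m(\lambda)\|g/\rho_y\|_{L^p}$.*

*Proof.* (a) By Lemma 1(b), $\|\rho_y^{1/k}w_\lambda\|_{L^2}\lesssim|\lambda|^{1/6}\langle\lambda\rangle^{-1}\|w\|_X$. Also $\|w_\lambda\|_{L^6}\lesssim\|w\|_X$. By Hölder's inequality, for some $s>0$,

$$\|\rho_y^{1/k}w_\lambda\|_{L^{kp}}\lesssim\big(|\lambda|^{1/6}\langle\lambda\rangle^{-1}\big)^s\|w\|_X .$$

Sum over $\lambda$ and raise to the power $k$.

(b) Let $\varphi\in\mathcal D_\lambda$ with $E(\varphi)\le1$. Lemma 1 and Bernstein's inequality give $\|\rho_y\varphi\|_{L^2}\lesssim\langle\lambda\rangle^{-1}$ and $\|\varphi\|_{L^\infty}\lesssim\langle\lambda\rangle^{1/2}$. Since $2\le p'\le15/7$,

$$\|\rho_y\varphi\|_{L^{p'}}\lesssim\langle\lambda\rangle^{1/2-3/p'}\le\langle\lambda\rangle^{-9/10}.$$

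Now use (2.2), Hölder's inequality, and $|\lambda|^{5/6}\langle\lambda\rangle^{-9/10}\le m(\lambda)$. ∎

## 4. The linearized equation

**Proposition 6.** *For each $\kappa>0$ there is $\sigma_0\in(0,1/2]$ with the following property. Let $\sigma(t)$ be continuous with $|\sigma|\le\sigma_0$. Let $z\in C^1(I;H^\infty)$ be real and solve*

$$z_t=\mathcal Lz_x+\sigma z_x-\kappa\theta Q+F,\qquad \theta=\frac{\langle z_x,Q'\rangle}{\|Q'\|_2^2},\qquad z(0)=0. \tag{4.1}$$

*Then*

$$M:=\|z\|_{L^\infty H^1}+\|\rho z\|_{L^2}+\|\rho z_x\|_{L^2}\ \lesssim\ J:=\|F/\rho\|_{L^2}+\|\langle z,Q'\rangle\|_{L^2_t\cap L^\infty_t}.$$

*Proof.* Implicit constants may depend on $\kappa$ but not on $\sigma_0$. Put

$$\eta=-Q'/Q=\tanh(3x/2),\qquad D=\|Q^{3/2}(z_x+\eta z)\|_{L^2}=\|Q^{5/2}(z/Q)_x\|_{L^2}.$$

Steps 1 and 2 bound $M$ by $D+J$. Steps 3 and 4 bound $D$.

**Step 1: Kato's identity.** Write (4.1) as

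$$z_t=-z_{xxx}+(1+\sigma)z_x+g,\qquad g=-4Q^3z_x-\kappa\theta Q+F .$$

Let $\gamma=1+\int_{-\infty}^x\rho^2$, so that $1\le\gamma\le9$ and $|\gamma'''|\le\gamma'/4$. For real $u$,

$$2\int\gamma u\big({-u_{xxx}}+(1+\sigma)u_x\big)=-3\int\gamma'u_x^2-\int\big((1+\sigma)\gamma'-\gamma'''\big)u^2 .$$

Taking $u=z$ and $u=z_x$ gives

$$\frac d{dt}\int\gamma(z^2+z_x^2)+\frac14\int\rho^2(z^2+z_x^2+z_{xx}^2)\le2\int\big(\gamma z-(\gamma z_x)_x\big)g .$$

By the Cauchy–Schwarz inequality,

$$M\lesssim\|g/\rho\|_{L^2}\lesssim\|Q^{3/2}z_x\|_{L^2}+\|\theta\|_{L^2_t}+J. \tag{4.2}$$

**Step 2: the direction $Q$.** Write $z=\zeta+\ell Q$, where $\ell(t)=z(t,0)/Q(0)$. Then $\|\ell\|_{L^2_t}+\|\rho\zeta\|_{L^2}\lesssim M$.

The function $f=\zeta/Q$ vanishes at $x=0$, so $5\int_0^re^{-5x}f^2\le2\int_0^re^{-5x}ff_x$. The same argument applies on the negative half-line. Since $Q\sim e^{-|x|}$, this gives $\int Q^5f^2\lesssim\int Q^5f_x^2$. Together with $\zeta_x+\eta\zeta=z_x+\eta z$, it yields

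$$\|Q^{3/2}\zeta\|_{L^2}+\|Q^{3/2}\zeta_x\|_{L^2}\lesssim D. \tag{4.3}$$

If $|\phi|\lesssim Q$, then $|\zeta\phi|\lesssim|Q^{3/2}\zeta|^{1/2}|\rho\zeta|^{1/2}e^{-|x|/8}$. Hence

$$\|\langle\zeta,\phi\rangle\|_{L^2_t}\lesssim(DM)^{1/2}. \tag{4.4}$$

Pair (4.1) with $-Q''$ and use $\mathcal Lz_x=\mathcal L\zeta_x$. This gives the first identity below. The second follows from the definition of $\theta$.

$$\|Q'\|_2^2(\dot\theta+\kappa\theta)=\langle\zeta,(\mathcal LQ'')'\rangle-\langle\sigma z_x+F,Q''\rangle,\qquad \|Q'\|_2^2(\ell-\theta)=\langle\zeta,Q''\rangle .$$

Since $\theta(0)=0$, Young's convolution inequality and (4.4) give

$$\|\theta\|_{L^2_t}+\|\ell\|_{L^2_t}\lesssim(DM)^{1/2}+\sigma_0M+J .$$

Insert this and (4.3) into (4.2). For small $\sigma_0$ we obtain

$$M\lesssim D+J. \tag{4.5}$$

**Step 3: Martel's identity.** With $q=Q^3$ we have

$$\eta^2=1-\tfrac25q,\qquad \eta'=\tfrac35q,\qquad (q\eta)'=-3q+\tfrac95q^2,\qquad \eta'''=-\tfrac95(q\eta)' .$$

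It follows that

$$\eta'''-\eta'+4(q\eta)'=-\tfrac{36}5q+\tfrac{99}{25}q^2=-\tfrac95\big(q\eta^2-(q\eta)'\big).$$

Integrating by parts,

$$2\langle\eta z,\mathcal Lz_x\rangle=-3\int\eta'z_x^2+\int\big(\eta'''-\eta'+4(q\eta)'\big)z^2=-\tfrac95\int q\,(z_x+\eta z)^2 .$$

Since $\eta Q=-Q'$, equation (4.1) gives

$$\frac d{dt}\int\eta z^2=-\tfrac95\int q\,(z_x+\eta z)^2-\sigma\int\eta'z^2+2\kappa\theta\langle z,Q'\rangle+2\langle\eta z,F\rangle .$$

Therefore

$$D^2\lesssim\Big|\int\eta\,z(T)^2\Big|+\sigma_0M^2+MJ. \tag{4.6}$$

**Step 4: the boundary term.** By (F3) and the Lax–Milgram lemma, every real $f\in L^2$ has a unique decomposition

$$f=\mathcal Lp+\alpha Q+\beta Q',\qquad p\in H^2,\quad p\perp Q,Q' .$$

The map $G:f\mapsto p$ is bounded on $L^2$. It is symmetric because $\langle Gf_1,f_2\rangle=\langle p_1,\mathcal Lp_2\rangle$. Pairing with $\tilde Q$ and $Q'$ gives

$$\alpha=\frac{\langle f,\tilde Q\rangle}{\langle Q,\tilde Q\rangle},\qquad \beta=\frac{\langle f,Q'\rangle}{\|Q'\|_2^2},\qquad\text{so}\qquad|\alpha|+|\beta|\lesssim\|\rho f\|_2 .$$

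We have $p=\frac12e^{-|x|}*(f+4Q^3p-\alpha Q-\beta Q')$ and $\rho(x')/\rho(x)\le e^{|x-x'|/4}$. Thus $\|Gf/\rho\|_2\lesssim\|f/\rho\|_2$. By duality, $\|\rho\,Gf\|_2\lesssim\|\rho f\|_2$.

Apply the decomposition to $f=z(t)$, and put $H=\langle Gz,z\rangle=\langle\mathcal Lp,p\rangle\gtrsim\|p\|_{H^1}^2$. Since $p\perp Q$,

$$\tfrac12\dot H=\langle p,z_t\rangle=\langle\mathcal Lp,z_x\rangle+\sigma\langle p,z_x\rangle+\langle p,F\rangle .$$

Substituting $z=\mathcal Lp+\alpha Q+\beta Q'$, we find

$$\langle\mathcal Lp,z_x\rangle=\alpha\langle z,Q'\rangle+\beta\langle z,Q''\rangle=O\big(|\langle z,Q'\rangle|\,\|\rho z\|_2\big),$$

$$\langle p,z_x\rangle=-2\int q'p^2+\beta\langle p,Q''\rangle=O\big(\|\rho z\|_2^2\big).$$

Hence $H(T)\lesssim\sigma_0M^2+MJ$. At time $T$,

$$\Big|\int\eta z^2\Big|=\big|\langle\mathcal Lp,\eta z\rangle-\alpha\langle z,Q'\rangle+\beta\langle Q',\eta z\rangle\big|\lesssim M\big(H(T)^{1/2}+J\big).$$

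Combining this with (4.5) and (4.6),

$$M^2\lesssim\sigma_0^{1/2}M^2+M^{3/2}J^{1/2}+MJ+J^2 .$$

For small $\sigma_0$ this gives $M\lesssim J$. ∎

## 5. The a priori estimate

Given $w_0\in B$, define its frequency envelope by

$$\omega_\lambda=m(\lambda)\|w_0\|_B+\sup_\mu\ m(\mu/\lambda)\,|\mu|^{-1/6}\|P_\mu w_0\|_2 .$$

It is slowly varying because $m(st)\ge m(s)m(t)$. Also $\omega_\lambda\le2\|w_0\|_B$.

**Proposition 7.** *Let $w_0\in B\cap H^\infty$ be real, let $y(0)\in\mathbb R$, and let $|c(0)-1|+\|w_0\|_B$ be sufficiently small. Let $\psi$ be the solution given by (F2) with datum $Q_{c(0),y(0)}+w_0$. Then the system (1.2), with $w=\psi-R$, has a global solution $(c,y)$. On $[0,\infty)$ we have $\dot y\ge1/2$ and*

$$\|\dot c\|_{L^1_t\cap L^\infty_t}+\|\dot y-c^2\|_{L^2_t\cap L^\infty_t}\lesssim\|w_0\|_B, \tag{5.1}$$

$$\|w_\lambda\|_{V^2}+\langle\lambda\rangle\|w_\lambda\|_{\rm ls}\lesssim|\lambda|^{1/6}\omega_\lambda. \tag{5.2}$$

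No orthogonality is assumed here.

*Proof.* Given $\psi$, the system (1.2) is an ordinary differential equation, continuous in $t$ and smooth in $(c,y)$. So it has a local solution. Put $b=\dot y-c^2$. Then

$$Aw=\partial_xg_1-\partial_x(g_2+w^4)-\frac{\dot c}c\tilde R,\qquad g_1=-4R^3w+bR,\quad g_2=6R^2w^2+4Rw^3. \tag{5.3}$$

Work on an interval $[0,T]$, write $W=\|w\|_X$, and assume

$$W+\sup_{[0,T]}|c-1|\le\nu. \tag{5.4}$$

Here $\nu$ is small, and implicit constants do not depend on it. Put $\Theta=\|w_0\|_B+\nu W$. We will show that $W\lesssim\Theta$.

**The parameters.** By (1.2), $|\dot c|+|b|\lesssim\|w(t)\|_B\lesssim W$. Thus $|\dot y-1|\lesssim\nu$, and Lemma 5 applies. The functions $R,R_x,\tilde R$ are $O(\rho_y^2)$, so Lemma 5(a) gives

$$\|\dot c\|_{L^2_t}+\|b\|_{L^2_t}\lesssim\|\rho_yw\|_{L^2}\lesssim W,\qquad \|g_2/\rho_y\|_{L^{15/8}}\lesssim W^2 .$$

Let $a=\langle w,R\rangle$. From (5.3), (1.2) and $R_{xxx}+4R^3R_x=c^2R_x$, we get

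$$\dot a+\kappa_1a=\langle g_2+w^4,R_x\rangle-b\langle w,R_x\rangle+\frac{\dot c}c\langle w,\tilde R\rangle .$$

By Lemma 5(a), the right side is $O(W^2)$ in $L^1_t$. Since $|a(0)|\lesssim\|w_0\|_B$ and $|\dot c|\lesssim|a|$,

$$\|a\|_{L^1_t\cap L^\infty_t}+\|\dot c\|_{L^1_t\cap L^\infty_t}\lesssim\Theta. \tag{5.5}$$

**The splitting.** Write $w=v+z_x$, where $v,z\in C^1([0,T];H^\infty)$ solve

$$Av=-\partial_x(g_2+w^4)-\frac{\dot c}c\tilde R,\quad v(0)=w_0;\qquad\qquad Az=g_1,\quad z(0)=0 .$$

We estimate the terms $g_1$ and $g_2$ by Lemma 5(b), and $w^4$ by Lemma 3. For the last term of $Av$ we use (2.2), (5.5) and $|\lambda|^{-1/6}\|P_\lambda\tilde R\|_2\lesssim m(\lambda)$. The result is

$$n_\lambda(v)\lesssim|\lambda|^{-1/6}\|P_\lambda w_0\|_2+m(\lambda)\Theta+W^3\big(Kn(w)\big)_\lambda,\qquad n_\lambda(z_x)\lesssim m(\lambda)\|\rho_yw\|_{L^2}. \tag{5.6}$$

In particular $\|v\|_X\lesssim\Theta$, and so $\|\rho_yv\|_{L^2}+\|v\|_{L^\infty_tB}\lesssim\Theta$.

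**The local norm.** Write $u^*(t,x)=u(t,x+y(t))$. By (1.2), $g_1^*=\Phi_cw^*$, where

$$\Phi_cf=-4Q_c^3f-\kappa_2\frac{\langle f,Q_c'\rangle}{\|Q_c'\|_2^2}\,Q_c .$$

For $c$ near $1$, the exponential decay of $Q$ gives

$$\|\Phi_1f/\rho\|_2\lesssim\|\rho f\|_2,\qquad \|(\Phi_c-\Phi_1)f/\rho\|_2\lesssim|c-1|\,\|\rho f\|_2 .$$

The function $z^*$ solves (4.1) with $\kappa=\kappa_2$, $\sigma=\dot y-1$ and

$$F=\Phi_1v^*+(\Phi_c-\Phi_1)w^* .$$

Thus $\|F/\rho\|_{L^2}\lesssim\Theta$. Moreover,

$$\langle z^*,Q'\rangle=\langle v^*-w^*,Q\rangle=\langle v^*,Q\rangle-a+\langle w^*,Q_c-Q\rangle ,$$

and this is $O(\Theta)$ in $L^2_t\cap L^\infty_t$. Proposition 6 gives $\|\rho_yz_x\|_{L^2}\lesssim\Theta$. Therefore $\|\rho_yw\|_{L^2}\lesssim\Theta$, and (5.6) gives $W\lesssim\Theta$.

**Continuation.** Fix $\nu$ small. We have shown that (5.4) implies

$$W+\sup_{[0,T]}|c-c(0)|\lesssim\|w_0\|_B .$$

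For small data this improves (5.4) by a factor of two.

The quantity $W=W(T)$ is continuous, with $W(0)=\|w_0\|_B$. Indeed, test functions can be restricted, or extended as free waves, without increasing $E$. Hence, for $T<T'$,

$$W(T)\le W(T')\le W(T)+\int_T^{T'}\|Aw\|_B\,dt ,$$

and $\|Aw\|_B$ is locally bounded by (5.3). So (5.4) persists as long as $(c,y)$ exists. Since $c$ stays near $1$ and $\dot y$ is bounded, $(c,y)$ is global. This proves (5.1).

Finally, (5.6) now reads

$$n(w)\le C\omega+C\|w_0\|_B^3\,Kn(w).$$

Lemma 4 gives $n(w)\le2C\omega$, uniformly in $T$. Lemmas 1(b) and 2(a) then give (5.2). ∎

## 6. Proof of the theorem

We first record two bounds. For $u$ of frequency $\lambda$,

$$\|\Gamma(x-y(t))^{1/2}\langle D\rangle u\|_{L^2}\le\|\Gamma\|_1^{1/2}\|\langle D\rangle u\|_{\rm ls}\lesssim\langle\lambda\rangle\|u\|_{\rm ls}. \tag{6.1}$$

Next, Bernstein's inequality for $|\lambda|\le1$ and Lemma 2(b) for $|\lambda|\ge1$ give

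$$\|w_\lambda\|_{L^{16/3}([0,T];L^8)}\le C_T\min\big(|\lambda|^{1/2},|\lambda|^{-1/48}\big)\,|\lambda|^{-1/6}\|w_\lambda\|_{V^2}. \tag{6.2}$$

### Initial parameters

The map

$$(c,y,\psi_0)\mapsto\big(\langle\psi_0-Q_{c,y},Q_{c,y}\rangle,\ \langle\psi_0-Q_{c,y},Q_{c,y}'\rangle\big)$$

is smooth on $(0,\infty)\times\mathbb R\times B$. At $(1,0,Q)$ its Jacobian in $(c,y)$ is $\operatorname{diag}(-\langle Q,\tilde Q\rangle,\|Q'\|_2^2)$. By the implicit function theorem, a fixed neighbourhood of $(1,0)$ contains exactly one pair $(c(0),y(0))$ satisfying the orthogonality conditions. For this pair,

$$|c(0)-1|+|y(0)|+\|w_0\|_B\lesssim\|\psi_0-Q\|_B .$$

### Existence

Let $w_0^n=\sum_{1/n\le|\lambda|\le n}P_\lambda w_0$. These functions are real, lie in $H^\infty$, and converge to $w_0$ in $H^{-1}$. They satisfy $\|P_\lambda w_0^n\|_2\le\|P_\lambda w_0\|_2$. Proposition 7, with the initial parameters just chosen, gives triples $(c^n,y^n,w^n)$ that satisfy (5.1) and (5.2) with the envelope of $w_0$.

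On each interval $[0,T]$, the functions $c^n,y^n$ are uniformly Lipschitz. By (6.2), $w^n$ is bounded in $L^\infty H^{-1/4}\cap L^{16/3}L^8$. By the equation, $\partial_tw^n$ is bounded in $L^{4/3}H^{-4}$. The Arzelà–Ascoli theorem gives a subsequence along which

- $c^n\to c$ and $y^n\to y$ locally uniformly;
- $w^n(t)\rightharpoonup w(t)$ in $H^{-1/4}$ for every $t$.

The limit $w$ is bounded in $H^{-1/4}$ and continuous in $H^{-4}$, hence continuous in $H^{-1}$.

For fixed $\lambda$, the functions $w^n_\lambda$ are uniformly bounded, uniformly Lipschitz in $x$, and converge pointwise to $w_\lambda$. So (5.2) passes to the limit, by weak lower semicontinuity and Fatou's lemma. Since (6.2) is summable in $\lambda$, we also have $w\in L^4_{\rm loc}L^8$, and $w^n\to w$ locally in space-time $L^4$. Therefore $R+w$ solves (1.1).

The right sides of (1.2) converge pointwise and boundedly to continuous functions of $t$. Hence $c,y\in C^1$ solve (1.2), and (5.1) holds by Fatou's lemma. Now (5.1), (5.2) and (6.1) give (1.3). This proves (a).

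### Uniqueness

Consider two decomposed solutions with the same datum and with $\|w^i\|_{\mathcal X}\le\epsilon_1$. We may assume $\epsilon\le\epsilon_1$.

Their initial parameters satisfy $\|Q_{c^i(0),y^i(0)}-Q\|_B\le2\epsilon_1$. The map $(c,y)\mapsto Q_{c,y}$ is continuous and injective, and $\langle Q_{c,y},Q\rangle\to0$ as $(c,y)$ leaves compact subsets of $(0,\infty)\times\mathbb R$. So for small $\epsilon_1$ both pairs lie near $(1,0)$, and they coincide.

Suppose that $\psi^1(t_0)=\psi^2(t_0)$, and let $\psi$ denote either solution. By scaling, $\|Q_{c,y}\|_B$ is bounded independently of $(c,y)$, so $\|\psi(t)\|_B\lesssim1$. Work on an interval starting at $t_0$, so short that $\|R^i\|_{L^6}\le\epsilon_1$. Lemma 2(b) gives $\|\psi\|_Z\lesssim\epsilon_1$ there.

Since $\psi^4\in L^1L^2$, the function $\psi$ is admissible, and

$$E(\psi_\lambda)^2\lesssim|\lambda|^{1/3}+|\lambda|^{7/6}\|\psi^4\|_{L^1L^2}.$$

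Thus $e_\lambda(\psi)=O(\langle\lambda\rangle^{5/12})$. By Lemma 3,

$$e(\psi)\lesssim n(\psi)\lesssim1+\epsilon_1^3\,Ke(\psi).$$

For small $\epsilon_1$, Lemma 4 gives $e(\psi)\lesssim1$, and hence $\|\psi\|_X\lesssim1$.

The difference $d=\psi^1-\psi^2$ vanishes at $t_0$ and solves

$$Ad=-\partial_x\Big(d\sum_{j=0}^3(\psi^1)^j(\psi^2)^{3-j}\Big).$$

Lemma 3 gives

$$\|d\|_X\lesssim\epsilon_1^3\|d\|_X+\epsilon_1^2\|d\|_Z\lesssim\epsilon_1^2\|d\|_X .$$

So $d=0$ on the interval if $\epsilon_1$ is small. By continuity in $H^{-1}$, $\psi^1=\psi^2$ for all times. The parameters then agree, by uniqueness for the ordinary differential equation (1.2). This proves (b). We fix $\epsilon_1$ first, and then take $\epsilon$ small enough that $C^2\epsilon\le\epsilon_1$.

### Scattering

By (5.2), $S(-t)w_\lambda(t)$ has finite 2-variation, so it converges in $L^2$ as $t\to\infty$. Since $\sum_\lambda\sup_t\|w_\lambda(t)\|_{H^{-1}}<\infty$, the function $S(-t)w(t)$ converges in $H^{-1}$ to some $w_+$. It satisfies $\|P_\lambda w_+\|_2\lesssim|\lambda|^{1/6}\omega_\lambda$, so $w_+\in B$.

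Let $r_\lambda(T)$ be the term with index $\lambda$ in the supremum defining $\|w-S(\cdot)w_+\|_{\mathcal X([T,\infty))}$. By (5.2), (6.1), and Lemma 1(b) applied to the free wave,

$$r_\lambda(T)\lesssim\omega_\lambda\qquad\text{uniformly in }T .$$

For fixed $\lambda$, each of the three parts of $r_\lambda(T)$ tends to zero as $T\to\infty$.

- The supremum in time does so by the definition of $w_+$.
- The weighted part is the tail of a convergent integral.
- The squared 2-variation on $[T,\infty)$ is at most that on $[0,\infty)$ minus that on $[0,T]$. This difference tends to zero because the variation is a supremum over finite partitions.

If $w_0$ lies in the closure of $C_0^\infty$, then $|\lambda|^{-1/6}\|P_\lambda w_0\|_2\to0$ as $|\lambda|\to0$ or $\infty$. The same is then true of $\omega_\lambda$. Hence $\sup_\lambda r_\lambda(T)\to0$, which gives both limits in (c).

If $w_0\in\dot H^{-1/6}$, then $\omega\in\ell^2$ by Young's inequality, and $r(T)\to0$ in $\ell^2$ by dominated convergence. This completes the proof. ∎

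**Remark.** The theorem holds with $\mathcal X$ defined by any smooth Littlewood–Paley decomposition, in particular that of [KM]. A piece of such a decomposition is a sum of boundedly many of our pieces, convolved with kernels bounded in $L^1$. The norms in (5.2) are translation invariant, so (5.2) carries over, and the assertions about $\mathcal X$ in (a) and (c) follow from it as above. The proof of (b) uses only the $V^2$ part of the norm, which is also translation invariant.

## References

[CM] S. Cuccagna, M. Maeda, *On stabilization at a soliton for generalized Korteweg–De Vries pure power equation for any power $p\in(1,5)$*, arXiv:2502.05579.

[G] A. Grünrock, *A bilinear Airy-estimate with application to gKdV-3*, Differential Integral Equations 18 (2005), 1333–1339.

[HHK] M. Hadac, S. Herr, H. Koch, *Well-posedness and scattering for the KP-II equation in a critical space*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 917–941.

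[IT] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations*, Part I, arXiv:2205.12212; Part IV, arXiv:2410.10052.

[K] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983), 93–128.

[KM] H. Koch, J. L. Marzuola, *Small data scattering and soliton stability in $\dot H^{-1/6}$ for the quartic KdV equation*, Anal. PDE 5 (2012), 145–198; arXiv:1001.4747.

[KPV1] C. Kenig, G. Ponce, L. Vega, *Oscillatory integrals and regularity of dispersive equations*, Indiana Univ. Math. J. 40 (1991), 33–69.

[KPV2] C. Kenig, G. Ponce, L. Vega, *Well-posedness and scattering results for the generalized Korteweg–de Vries equation via the contraction principle*, Comm. Pure Appl. Math. 46 (1993), 527–620.

[KT] H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005), 217–284.

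[M] Y. Martel, *Linear problems related to asymptotic stability of solitons of the generalized KdV equations*, SIAM J. Math. Anal. 38 (2006), 759–781.

[MM] Y. Martel, F. Merle, *Asymptotic stability of solitons for subcritical generalized KdV equations*, Arch. Ration. Mech. Anal. 157 (2001), 219–254.

[MT] T. Mizumachi, N. Tzvetkov, *$L^2$-stability of solitary waves for the KdV equation via Pego and Weinstein's method*, arXiv:1403.5321.

[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 261–290.

[PW] R. Pego, M. Weinstein, *Asymptotic stability of solitary waves*, Comm. Math. Phys. 164 (1994), 305–349.

[T] T. Tao, *Scattering for the quartic generalised Korteweg–de Vries equation*, J. Differential Equations 232 (2007), 623–651.

[TZ] L. Tu, Y. Zhou, *Physical space proof of bilinear estimates and applications to nonlinear dispersive equations*, arXiv:2410.13656.

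[W1] M. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.

[W2] M. Weinstein, *Lyapunov stability of ground states of nonlinear dispersive evolution equations*, Comm. Pure Appl. Math. 39 (1986), 51–67.
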